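\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{pro}{Problem}
\newtheorem{thm}{Theorem}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}

\begin{document}

\title[The Poincar\'e series problem]{The Poincar\'e series problem for homogeneous graphs and Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Finite graphs and Hadamard matrices both give rise to subalgebras of the spin planar algebra. Banica asked for a way of computing the Poincar\'e series in the case of a homogeneous graph. Jones asked whether its coefficients can be found in polynomial time in the case of a Hadamard matrix. We construct a Cayley graph whose series is not computable. We show that a positive answer to Jones's question would collapse standard complexity classes. We also prove that no algorithm decides whether the subfactors of two real Hadamard matrices have isomorphic standard invariants.

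\section*{Introduction}

By the duality in \cite{hgr}, a quantum subgroup of Wang's quantum permutation group \cite{wa} is the same thing as a subalgebra $P=(P_k)$ of the spin planar algebra. Its basic numerical invariant is the Poincar\'e series $f(z)=\sum c_kz^k$, where $c_k=\dim P_k$. There are two classical sources of examples, and each comes with an old question.

\begin{pro}[Banica \cite{hgr}]
Find a classical computation of $f$ for the quantum automorphism group of a finite graph, especially for a graph which is homogeneous (vertex-transitive), or quantum homogeneous ($c_1=1$).
\end{pro}

\begin{pro}[Jones {\cite[section 2.11]{j1}}]
For a fixed complex Hadamard matrix, can $c_k$ be computed in time polynomial in $k$?
\end{pro}

For arbitrary graphs there are known obstructions. Quantum isomorphism is undecidable \cite{sl}, \cite{at}, so the number $c_1$ of quantum orbits is not computable \cite{lmr}; see also \cite{cmy}. Solution groups of linear systems were realized by colored graphs in \cite{rs}, and an Adian-Rabin theorem for quantum automorphism groups was recently proved in \cite{ds}. These results leave aside the homogeneous case, for which problem 1 was meant. Our first theorem settles it.

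\begin{thm}
The following hold for finite graphs without colors or orientations.

(a) There is a Cayley graph for which the sequence $(c_k)$ is not computable, and the convergence radius of $f$ is not a computable real number.

(b) No algorithm computes $c_2$ for all Cayley graphs.

(c) No algorithm decides whether a graph is quantum homogeneous.
\end{thm}

Hadamard matrices are harder to treat, because here each $c_k$ is the nullity of an explicit finite matrix, and there is no presentation in which to hide a group. Exact formulae are known for deformed products of Fourier matrices \cite{bu}, \cite{bb}. Jones posed problem 2 together with a second question, whether $P$ can be the Temperley-Lieb algebra, and Bisch and Nicoara have just shown that it can \cite{bn}. See also \cite{ni} for related computations with tensor products.

Our main tool is an exact formula for $c_k$, valid for a large class of matrices assembled from Fourier matrices and from a real Hadamard matrix of order 12. It has two consequences.

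\begin{thm}
No algorithm decides whether two real Hadamard matrices have isomorphic planar algebras. The same holds for equality of their Poincar\'e series.
\end{thm}

A Butson matrix is a Hadamard matrix whose entries are roots of unity. A language is in ${\rm Mod}_p{\rm EXP}$ if there is a nondeterministic exponential time machine whose number of accepting runs is prime to $p$ exactly on the words of the language.

\begin{thm}
Unless ${\rm Mod}_p{\rm EXP}={\rm EXP}$ for every odd prime $p$, there is a Butson matrix for which $c_k$ cannot be computed in time polynomial in $k$.
\end{thm}

This answer to problem 2 is conditional. Removing the condition would prove ${\rm P}\neq{\rm PSPACE}$, see remark 6.1.

Several ideas are borrowed. Undecidability comes from Slofstra \cite{sl}, the encoding of groups by graphs follows \cite{rs}, and the argument for the convergence radius is Bodart's \cite{bo}. Theorem 2 uses Mihailova's fiber products \cite{mi}. Simulating a stack machine by a count modulo a prime is the method of Garrabrant and Pak \cite{gp}.

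Theorem 1 is proved in sections 2 and 3. Section 4 contains the formula for Hadamard matrices, and sections 5 and 6 derive theorems 2 and 3.

\section{Formalism}

We write $[\,\cdot\,]$ for the indicator of a condition, $\II$ for an all-one matrix, and $\TT$ for the unit circle. A magic biunitary is a square matrix of projections in a $\CC^*$-algebra, with sum 1 along each row and each column.

\begin{defi}
For a magic biunitary $v$ indexed by a finite set $X$, we let $P_k(v)$ be the space of functions $\phi:X^k\to\CC$ such that
$$\sum_yv_{x_1y_1}\ldots v_{x_ky_k}\,\phi(y)=\phi(x)1$$
for all $x\in X^k$, and we let $c_k$ be its dimension.
\end{defi}

These spaces form a subalgebra of the spin planar algebra. We always assume $k\geq 1$. Two choices of $v$ will be used.

If $X$ carries a finite family of 0--1 matrices, $v$ is the universal magic biunitary commuting with them, and we write $c_k(X)$. For a graph, the family consists of the adjacency matrix. The scalar matrices commuting with a magic biunitary form a $*$-algebra which contains $\II$ and is stable under entrywise products and under taking level sets \cite[theorem 2.2]{hgr}. So the family matters only through the smallest such algebra containing it, which we call its closure.

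A Hadamard matrix $W$ is a square matrix with entries in $\TT$ and orthogonal rows $W_x$. In this case $v_{xy}$ is the projection onto the vector $W_x/W_y$, and we write $P_k(W)$ and $c_k(W)$. The planar algebra $P(W)$ is the standard invariant of the subfactor of $W$, see \cite[theorem 5.11]{sur}.

Let $NC(k)$ be the set of noncrossing partitions of $\{1,\ldots,k\}$. For $\pi\in NC(k)$ put $\delta_\pi(x)=1$ if $x\in X^k$ is constant on each block of $\pi$, and $\delta_\pi(x)=0$ otherwise. These functions span the Temperley-Lieb space $TL_k$, and they are linearly independent when $|X|\geq 4$. For a complete graph we have $P_k=TL_k$ \cite{hgr}.

\begin{theo}[Bisch, Nicoara \cite{bn}]
If $K$ is a real Hadamard matrix of order $n>4$ with $n\equiv 4\pmod 8$, then $P_k(K)=TL_k$ for all $k$.
\end{theo}

We fix such a matrix $K$, of order 12. The other input is group theoretic.

\begin{defi}
An amalgam consists of finitely many finite elementary abelian $2$-groups $A_i$ and of a list of pairs $(a,a')\in A_i\times A_{i'}$, called links. Its group $\Gamma$ is the quotient of the free product of the $A_i$ by the relations $a=a'$.
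\end{defi}

The solution group of a linear system over $\FF_2$ is generated by involutions, one for each variable, and by a central involution $J$. The variables in each equation commute, and their product is $J^b$, where $b$ is the right-hand side. This is the group of an amalgam: take one group for each equation and one for each variable, all containing a copy of $J$, and link the copies of each generator.

\begin{theo}[Slofstra \cite{sl}]
Every finitely presented group embeds into a solution group. No algorithm decides whether $J=1$ in the solution group of a given system.
\end{theo}

\section{Removal of colors and orientations}

Colors are usually removed by attaching small graphs to vertices and edges. This destroys homogeneity, so we use products instead. Let ${\rm Cat}_k=|NC(k)|$.

\begin{theo}
From a set $X$ with a finite family of 0--1 matrices one can construct effectively a simple graph $X'$ and an integer $m$ such that
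$$c_k(X')=6^{k-1}\,{\rm Cat}_k^{2m}\,c_k(X).$$
If some group of automorphisms acts regularly on $X$, then $X'$ is a Cayley graph.
\end{theo}

\begin{proof}
Let $Y=X\times S_3$. Let $\alpha,\beta$ be the right multiplications by two distinct transpositions, and put $\rho=\alpha\beta$. Denote by $d_1,\ldots,d_m$ the matrices
$$1\otimes\alpha,\qquad 1\otimes\beta,\qquad(\II-1)\otimes 1,\qquad d\otimes\rho+d^t\otimes\rho^{-1},$$
where $d$ runs over the given family. They are symmetric 0--1 matrices with zero diagonal. Their closure contains $\II\otimes\rho$, hence $d\otimes\rho$, hence $d\otimes 1$.

Take sets $Y_1,\ldots,Y_{2m}$ of sizes $n_i\geq 4$. On $X'=Y\times\prod Y_i$, let $e_i$ be the matrix $\II-1$ acting on the coordinate $Y_i$. The adjacency matrix of $X'$ is defined by
$$d'=\sum_{i=1}^{2m}e_i+\sum_{l=1}^md_l\,e_{2l-1}e_{2l}.$$
Let $\{i,i'\}=\{2l-1,2l\}$. The numbers of triangles through an edge of $e_i$ and through an edge of $d_le_ie_{i'}$ are respectively
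$$(n_i-2)\bigl(1+D(n_{i'}-1)\bigr),\qquad D(n_i-2)(n_{i'}-2)+2(n_i-2)+2(n_{i'}-2),$$
where $D\in\{0,\ldots,|Y|\}$ depends on the edge. Different summands of $d'$ give different polynomials in the $n_i$, so we can choose the $n_i$ such that they give different values. Then $d'$ and the level sets of $d'^2$ determine each summand. Since $e_i$ is invertible, the closure of $d'$ contains each $d_l$.

Thus the closure of $d'$ is generated by matrices acting on single coordinates of $X\times S_3\times\prod Y_i$. These are the given family on $X$, the matrices $\alpha,\beta$ on $S_3$, and $\II$ on each coordinate. We conclude as in \cite[theorem 7.1]{hgr}. The universal coaction preserves the functions of each coordinate, its restrictions commute, and it is their tensor product. Conversely, commuting coactions on the factors give a coaction on the product. Hence $c_k(X')$ is the product of the numbers $c_k$ of the factors. The factor $S_3$ has only its left translations as quantum symmetries, and contributes $6^{k-1}$. Each $Y_i$ contributes ${\rm Cat}_k$.

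If $G$ acts regularly on $X$, then $G\times S_3\times\prod\ZZ_{n_i}$ acts regularly on $X'$.
\end{proof}

\section{Amalgams and homogeneous graphs}

Consider an amalgam with group $\Gamma$, index its groups by $i\in\ZZ_r$, and put $A=\bigoplus A_i$. Let $\Lambda$ be the free product of copies $\Gamma^{(m)}$ of $\Gamma$, with $m\in\ZZ_r$, divided by the following relations: for each $\kappa\in\ZZ_r$, the images of the $r$ groups $A_i^{(\kappa+i)}$ commute. They define homomorphisms $g_\kappa:A\to\Lambda$.

The group $\Lambda$ is finitely presented and maps onto $\Gamma^r$. So it contains $\Gamma$, and the kernel of $g_\kappa$ is the direct sum of the kernels of the maps $A_i\to\Gamma$.

Let $X=\ZZ_r\times\widehat A$, with the matrices of the following relations between $(\kappa,x)$ and $(\kappa',x')$.

(1) The relation $\kappa'=\kappa+1$.

(2) For each $y\in\widehat A$, the relation $\kappa'=\kappa$, $x'=xy$.

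(3) For each link $(a,a')\in A_i\times A_{i'}$, the relation $\kappa+i=\kappa'+i'$, $x(a)=x'(a')$.

\begin{theo}
The number $r\,c_k(X)$ is the number of sequences $(\kappa_t,a_t)\in(\ZZ_r\times A)^k$ such that $g_{\kappa_1}(a_1)\ldots g_{\kappa_k}(a_k)=1$ in $\Lambda$.
\end{theo}

\begin{proof}
By (1), the universal $v$ preserves the functions of $\kappa$, and its restriction to them commutes with the cyclic shift. This restriction is therefore of the form $(p_{\kappa-\kappa'})$, where the $p_\gamma$ are projections with sum 1. Each entry of $v$ lies under one of the $p_\gamma$, so these are central.

The shift $\sigma(\kappa,x)=(\kappa+1,x)$ is an automorphism of $X$. Hence in any irreducible representation we have $v=\sigma^\gamma v'$, where $v'$ is a magic biunitary which commutes with the family and is diagonal in $\kappa$.

For $a\in A$ let $e_{\kappa,a}$ be the function $x\mapsto x(a)$ on $\{\kappa\}\times\widehat A$, extended by zero. Commutation with (2) means that $v'(e_{\kappa,a})=e_{\kappa,a}\otimes u_\kappa(a)$ for certain unitary representations $u_\kappa$ of $A$. The matrix (3) has entries
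$$[\kappa+i=\kappa'+i']\,\frac{1+x(a)x'(a')}{2},$$
so it commutes with $v'$ if and only if $u_\kappa(a)=u_{\kappa'}(a')$ whenever $\kappa+i=\kappa'+i'$. Thus the matrices $v'$ correspond exactly to the unitary representations of $\Lambda$.

It follows that $P_k$ consists of the $\sigma$-invariant vectors in the span of the tensors $e_{\kappa_1,a_1}\otimes\ldots\otimes e_{\kappa_k,a_k}$ having trivial product in $\Lambda$. The group $\ZZ_r$ permutes these tensors freely.
\end{proof}

In general $X$ is not homogeneous, because characters of $A_i$ need not extend to $\Gamma$. This can be repaired at the cost of a finite factor. Let $Z=\FF_2^2$, and form a new amalgam, with one copy $Z_\varphi$ of $Z$ for each $i$ and each homomorphism $\varphi:Z\to A_i$. For $z\neq 0$, link $z\in Z_\varphi$ with $z\in Z_{\varphi'}$ whenever $\varphi(z)$ and $\varphi'(z)$ are both zero, are the same element of the same $A_i$, or form a link.

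\begin{theo}
The group of the new amalgam is $\Gamma\times Z$, with $z\in Z_\varphi$ corresponding to $(\varphi(z),z)$. The associated set $X$ has a regular group of automorphisms.
\end{theo}

\begin{proof}
The formula defines a homomorphism to $\Gamma\times Z$, and we construct its inverse. For $z\neq 0$ write $\langle a,z\rangle$ for the class of $z\in Z_\varphi$, where $\varphi(z)=a$. Let $z,z'$ be distinct and nonzero, and let $a,a'\in A_i$. Some $\varphi$ sends $z,z'$ to $a,a'$. So $\langle a,z\rangle$ and $\langle a',z'\rangle$ commute, and
$$\langle a,z\rangle\langle a',z'\rangle=\langle a+a',z+z'\rangle.$$
In particular $\langle a,z\rangle$ commutes with $\langle 0,z'\rangle$ and with $\langle 0,z+z'\rangle$, hence with their product $\langle 0,z\rangle$. So the elements $\langle 0,z\rangle$ are central. The displayed formula now shows that $\langle a,z\rangle\langle 0,z\rangle$ is independent of $z$ and multiplicative in $a$. It respects the links, and this gives the inverse.

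The new set $X$ is $\ZZ_r\times\widehat Z^r$, for a new value of $r$. Each $\chi\in\widehat Z^r$ acts on it by $(\kappa,(x_i))\mapsto(\kappa,(x_i\chi_{\kappa+i}))$. This preserves (3), since every link joins two copies of the same $z$. Together with $\sigma$ we get a regular action of $\widehat Z^r\rtimes\ZZ_r$.
\end{proof}

\begin{proof}[Proof of theorem 1]
By theorem 2.1 it is enough to work with the sets $X$ above. The words which are trivial in $\Lambda$ can be enumerated. If $c_k(X)$ is known, theorem 3.1 tells when all those of length $k$ have appeared, so we can decide which words of length $k$ are trivial.

(b) Apply theorem 3.2 to a solution group. Then $J=1$ if and only if the word $\langle J,z\rangle\langle 0,z\rangle$ is trivial. So an algorithm for $c_2$ would contradict theorem 1.2.

(a) Let $G$ be a finitely presented group with unsolvable word problem. Embed $G*\ZZ$ into a solution group and apply theorem 3.2. Then $\Lambda$ contains $G*\ZZ$, so $(c_k)$ is not computable.

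The inverse of the convergence radius is the norm of the positive element $\mu=\sum_{\kappa,a}g_\kappa(a)$ in the regular representation of $\Lambda$. For $w\in G$, let $\|\mu\|_w$ be the corresponding norm for the quotient of $\Lambda$ by the normal closure of $w$. This number is the supremum of the $k$-th roots of the numbers of trivial words of length $k$. So it can be approximated from below, by an algorithm uniform in $w$.

If $w=1$ then $\|\mu\|_w=\|\mu\|$. If $w\neq 1$, its normal closure contains the free product of three conjugates of $\langle w\rangle$, so it is not amenable. Then $\|\mu\|_w>\|\mu\|$ by Kesten's theorem \cite{ke}. If $\|\mu\|$ were computable we could thus enumerate the nontrivial words in $G$, and solve its word problem.

(c) By theorem 3.1, $c_1(X)=1$ if and only if all maps $A_i\to\Gamma$ are injective. Suppose that this can be decided, and start with the amalgam of a solution group. As long as the answer is negative, search for a nontrivial element in the kernel of some $A_i$ and divide $A_i$ by it. This does not change $\Gamma$. After finitely many steps all maps are injective, and we can read off whether $J=1$. This contradicts theorem 1.2.
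\end{proof}

\section{Deformed products of Hadamard matrices}

Indices $t$ are now taken modulo $k$. Put the points $1,\ldots,k$ on a circle, and call gap $t$ the arc between $t$ and $t+1$. The blocks of $\pi\in NC(k)$ cut the disc into regions. These define a noncrossing partition $\pi^*$ of the gaps, the Kreweras complement of $\pi$.

For a Hadamard matrix $W$ of order $n$, we define an operator from functions of $k$ rows to functions of $k$ columns by
$$(T_W\phi)(\xi)=n^{-(k+1)/2}\sum_x\phi(x)\prod_t\frac{W(x_t,\xi_t)}{W(x_t,\xi_{t-1})}.$$
The following facts are standard, compare \cite{j1}.

\begin{theo}
The operator $T_W$ is a contraction, and $P_k(W)$ is the space of vectors whose norm it preserves. It maps $\delta_\pi$ to a positive multiple of $\delta_{\pi^*}$.
\end{theo}

\begin{proof}
The entries of $T_W^*T_W$ are the normalized traces of $v_{x_1y_1}\ldots v_{x_ky_k}$. So $\|T_W\phi\|^2$ is the average of $\langle v^{\otimes k}(\phi\otimes e),\phi\otimes e\rangle$, with $e$ in an orthonormal basis of $\CC^n$. As $v^{\otimes k}$ is unitary, the first assertion follows.

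For the second, choose a block of $\pi$ which is an interval $\{l,\ldots,m\}$. Summing over the common value of $x$ on it gives $n[\xi_{l-1}=\xi_m]$. Delete the block, merge these two gaps, and continue by induction.
\end{proof}

For the Fourier matrix of an abelian group, $P_k$ consists of the functions invariant under simultaneous translation of the variables. The last assertion of the theorem, with points and gaps exchanged, says in this case that for any sequence $y$ in the group
\begin{equation}\label{kre}
\delta_\pi(y)=1\iff\sum_{t\in b}(y_{t+1}-y_t)=0\ \mbox{ for all blocks $b$ of $\pi^*$}.
\end{equation}

We now work on the alphabet $\{1,\ldots,12\}$. The space $TL_k^{\otimes r}$ consists of functions of $r$ words $x_a=(x_{a,t})$. It has the basis $\delta_\pi=\delta_{\pi_1}\otimes\ldots\otimes\delta_{\pi_r}$, with $\pi\in NC(k)^r$. The next proof restricts to smaller alphabets, as in \cite{bcf}.

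\begin{theo}
Let $z_{a,t}\in\TT$ and $h,h'\in TL_k^{\otimes r}$. The identity
$$h'(x)=h(x)\prod_{(a,t):\,x_{a,t}=1}z_{a,t}$$
holds if and only if $h'=h$ and every $\pi$ occurring in $h$ satisfies $\prod_{t\in b}z_{a,t}=1$, for all $a$ and all blocks $b$ of $\pi_a$.
\end{theo}

\begin{proof}
The condition is clearly sufficient. Assume the identity. Then $h'=h$ on the words avoiding the letter 1, hence everywhere, by linear independence on 11 letters. So the product equals 1 on the support of $h$.

Fix $a$ and a set $S$ with $\prod_{t\in S}z_{a,t}\neq 1$. Consider the points $x$ such that $x_a$ has letters in $\{1,\ldots,4\}$ on $S$ and in $\{5,\ldots,8\}$ outside $S$, while the other words avoid the letter 1. Suppose that $h(x)\neq 0$ at such a point. Since $h$ is invariant under permutations of the alphabet of $x_a$, the product of the $z_{a,t}$ over the positions of any one letter is 1. Then the product over $S$ is 1, a contradiction.

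So $h$ vanishes at these points. On them, $\delta_\pi$ vanishes unless $S$ is a union of blocks of $\pi_a$, and the remaining $\delta_\pi$ are linearly independent. Hence their coefficients in $h$ are zero.
\end{proof}

Our matrices are iterated Di\c t\u a deformations \cite{di}.

\begin{defi}
Let $B,C$ be finite abelian groups, and consider functions $q_0,\ldots,q_r:B\times C\to\TT$ and $w_1,\ldots,w_r:C\to\TT$. The associated matrix $W$ has rows $(\alpha,x,y)\in\widehat B\times\{1,\ldots,12\}^r\times C$, columns $(s,\xi,\chi)\in B\times\{1,\ldots,12\}^r\times\widehat C$, and entries
$$\alpha(s)\,\chi(y)\,q_0(s,y)\prod_{a=1}^rK(x_a,\xi_a)\,q_a(s,y)^{[x_a=1]}\,w_a(y)^{[\xi_a=1]}.$$
\end{defi}

Up to a scalar, $W$ is a product of five unitaries: replace $\alpha$ by $s$, multiply by the factors $q$, replace $x$ by $\xi$, multiply by the factors $w$, and replace $y$ by $\chi$. So it is a Hadamard matrix.

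For $s\in B^k$, $y\in C^k$ and a set of indices $S$ we put
$$q_a^S(s,y)=\prod_{t\in S}\frac{q_a(s_t,y_t)}{q_a(s_{t-1},y_t)},\qquad w_a^S(y)=\prod_{t\in S}\frac{w_a(y_t)}{w_a(y_{t+1})},\qquad Q=q_0^{\{1,\ldots,k\}}.$$
For $u\in B$ and $\gamma\in C$, we write $s+u$ and $y+\gamma$ for the translates of all the terms.

\begin{defi}
A triple $(s,y,\pi)\in B^k\times C^k\times NC(k)^r$ is admissible if it satisfies the following conditions, the first two for each $a\geq 1$.

(A) For each $\gamma$ and each block $b$ of $\pi_a$, the number $q_a^b(s+u,y+\gamma)$ is independent of $u$.

(B) For each block $b$ of $\pi_a^*$, the number $w_a^b(y+\gamma)$ is independent of $\gamma$.

(C) For each $u$, the number $Q(s+u,y+\gamma)/Q(s,y+\gamma)$ is independent of $\gamma$.
\end{defi}

\begin{theo}
The number $c_k(W)$ is the number of admissible triples, divided by $|B||C|$.
\end{theo}

\begin{proof}
The above factorization of $W$ gives
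$$T_W=T_C\,D_w\,T_K^{\otimes r}\,D_q\,T_B.$$
Here $T_B,T_C$ come from the two Fourier matrices, and $D_q,D_w$ are the operators of multiplication by
$$Q(s,y)\prod_aq_a^{\{t:\,x_{a,t}=1\}}(s,y),\qquad\prod_aw_a^{\{t:\,\xi_{a,t}=1\}}(y).$$
All five factors are contractions. By theorem 4.1, a vector $\phi$ belongs to $P_k(W)$ if and only if its norm is preserved at each step.

The operator $T_B$ maps the vectors whose norm it preserves bijectively onto the functions invariant under translation of $s$. Using theorem 1.1, we see that $\phi\mapsto h=D_qT_B\phi$ identifies $P_k(W)$ with the space of functions
$$h(s,x,y)=\sum_\pi m(s,y,\pi)\delta_\pi(x)$$
such that $D_q^{-1}h$ is invariant under translation of $s$, and $D_wT_K^{\otimes r}h$ is invariant under translation of $y$.

Both invariance conditions have the form treated in theorem 4.2. The first says that
\begin{equation}\label{ms}
m(s+u,y,\pi)=m(s,y,\pi)\,\frac{Q(s+u,y)}{Q(s,y)},
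\end{equation}
and that on the support of $m$ condition (A) holds for $\gamma=0$. Since $T_K$ sends $\delta_{\pi_a}$ to a multiple of $\delta_{\pi_a^*}$, the second says that
\begin{equation}\label{my}
m(s,y+\gamma,\pi)=m(s,y,\pi),
\end{equation}
and that (B) holds on the support of $m$. By (\ref{my}), condition (A) then holds for all $\gamma$.

The group $B\times C$ acts freely on the triples satisfying (A) and (B). On each orbit the solutions of (\ref{ms}) and (\ref{my}) form a space of dimension 1 if (C) holds, and of dimension 0 if not.
\end{proof}

In the applications we write $j_t=s_t-s_{t-1}$. Choosing $s$ up to translation is the same as choosing a sequence $j$ with sum zero.

\section{The isomorphism problem}

Take the amalgam of a solution group $\Gamma$. Form the disjoint union of two copies of it, with distinguished elements $J_1,J_2$, and add the link $(a,a)$ for every element $a$ of every $A_i$. Let $G_1$ be the free product of the $A_i$. Let $G_2$ be the free product of groups $\langle\tau_l\rangle$ of order 2, one for each link $l$.

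We define a finite set $\mathcal E$ of letters. Each letter $e$ has a label $(i,l)$, and a value $(\lambda_1(e),\lambda_2(e))\in A_i\times\langle\tau_l\rangle$. A link $l=(a,a')$ gives two ordinary letters, with values $(a,\tau_l)$ and $(a',\tau_l)$. There are also two special letters $e_1,e_2$, with values $(J_1,1)$ and $(J_2,1)$, where we fix groups $A_i$ containing $J_1,J_2$ and choose $l$ arbitrarily. A word is called null if the product of its values in $G_1\times G_2$ is trivial.

\begin{theo}
If $J\neq 1$, each special letter occurs an even number of times in every null word. If $J=1$, some null word contains $e_1$ exactly once.
\end{theo}

\begin{proof}
Map $G_1$ to $\Gamma\times\Gamma$ in the natural way, and map $G_2$ to it by sending $\tau_l$ to the common image of the two elements of $l$. The two components of an ordinary letter have the same image, and $J_1,J_2$ become central. This gives the first assertion.

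The subgroup $M$ generated by the values of the ordinary letters projects onto $G_1$. So $\{g\mid(g,1)\in M\}$ is normal in $G_1$. It contains $aa'$ for each link $(a,a')$, so it contains $J_1$ when $J=1$.
\end{proof}

\begin{proof}[Proof of theorem 2]
Let $C=C_1\times C_2$, where $C_1,C_2$ are $\FF_2$-spaces of positive even dimension, containing respectively the set of indices $i$ and the set of links. Labels are now elements of $C$. Put $V_1=\bigoplus A_i$ and $V_2=\bigoplus\langle\tau_l\rangle$. For $y\in C$, let $\lambda_{a,y}:\FF_2^{\mathcal E}\to V_a$ be the linear map which sends $e$ to $\lambda_a(e)$ if the label of $e$ is $y$, and to 0 otherwise.

We use definition 4.1 with $r=2$ and $B=\FF_2^{\mathcal E}\times V_1^*\times V_2^*$, whose elements are written $s=(s^0,s^1,s^2)$. For $a=1,2$ we fix a nondegenerate quadratic form $\theta_a$ on $C_a$, and set
$$q_a(s,y)=(-1)^{\langle s^a,\lambda_{a,y}s^0\rangle},\qquad w_a(y^1,y^2)=(-1)^{\theta_a(y^a)}.$$
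Let $W$ be the matrix obtained with $q_0=1$, and let $W'$ be the one obtained with
$$q_0(s,y)=(-1)^{s^0(e_1)s^0(e_2)[y=0]}.$$
Both are real. We claim that $P(W)\simeq P(W')$ if $J\neq 1$, and that their Poincar\'e series differ if $J=1$. By theorem 1.2 this is enough.

Conditions (A) and (B) are the same for the two matrices. By (\ref{kre}), condition (B) says that $y^a$ is constant on the blocks of $\pi_a$. Condition (A) says that for each $\gamma$ and each block $b$ of $\pi_a$ we have
$$\sum_{t\in b}\lambda_{a,y_t+\gamma}\,j_t^0=0,\qquad\sum_{t\in b}j_t^a\circ\lambda_{a,y_t+\gamma}=0.$$
Condition (C) is void for $W$. For $W'$ we have
\begin{equation}\label{par}
\frac{Q(s+u,y+\gamma)}{Q(s,y+\gamma)}=(-1)^{u^0(e_2)\nu_1(\gamma)+u^0(e_1)\nu_2(\gamma)},\qquad\nu_n(\gamma)=\sum_{t:\,y_t=\gamma}j_t^0(e_n).
\end{equation}

Suppose first that $J=1$, and take a null word containing $e_1$ once. In a trivial word of a free product, some interval of letters from a single factor has trivial product. Removing such intervals one by one gives, for each $a$, a noncrossing partition whose blocks have constant $a$-th label coordinate and trivial sum of values $\lambda_a$.

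Now write the word twice, and use these partitions on each half. Let $j_t^0$ be the $t$-th letter and put $j_t^1=j_t^2=0$, so that $\sum j_t=0$. Let $y_t$ be the label of the $t$-th letter on the first half, and this label plus a fixed $\gamma_0\neq 0$ on the second half. For each $\gamma$, the maps $\lambda_{a,y_t+\gamma}$ either evaluate all the letters in a half or kill them all. So (A) and (B) hold. But $\nu_1$ is nonzero at exactly two points of $C$, so (C) fails for $W'$. By theorem 4.3 we get $c_k(W')<c_k(W)$ for this $k$.

Suppose now that $J\neq 1$, and let a triple satisfy (A) and (B). Fix $\gamma$, and replace each position $t$ by the list of the letters $e$ having label $y_t+\gamma$ and $j_t^0(e)=1$. Each block of $\pi_a$ contributes letters from a single free factor of $G_a$, with trivial product. Since $\pi_a$ is noncrossing, the resulting word is null. By theorem 5.1, applied for all $\gamma$, we get $\nu_1=\nu_2=0$. So by (\ref{par}) the number $Q(s,y)$ is invariant under translation of $s$.

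Thus $W$ and $W'$ have the same space of functions $h$ in the proof of theorem 4.3. In other words $T_BP_k(W')=Q\cdot T_BP_k(W)$, and it remains to see that multiplication by the sign $Q$ respects the planar structure.

Let $e_{j,x,y}$ be the function of the rows equal to $\overline{\alpha(j)}$ at $(\alpha,x,y)$, and vanishing for other values of $(x,y)$. Up to a constant, the values of $T_B\phi$ are the coordinates of $\phi\in P_k(W)$ on the tensor products of these vectors. Give $e_{j,x,y}$ the degree
$$R_y(j):\delta_s\mapsto\frac{q_0(s+j,y)}{q_0(s,y)}\,\delta_{s+j},$$
which is a unitary on $\ell^2(B)$, and give a tensor product the degree $R_{y_k}(j_k)\ldots R_{y_1}(j_1)$. This last operator is diagonal, with entries $Q(s+u,y)$. So the tensors occurring in $P_k(W)$ have scalar degree, equal to $Q(s,y)$.

The operations of the spin planar algebra are generated by the tensor product, the rotation, the involution, and the multiplication and unit of the algebra of functions on the rows, together with their adjoints. Scalar degrees multiply under tensor products. Since each $R_y$ is a representation of $B$, a degree $\pm 1$ is preserved by all the other operations. Hence the tensors of degree $\pm 1$ span a planar subalgebra, and multiplication by the degree is a $*$-automorphism of it. This automorphism maps $P(W)$ onto $P(W')$.
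\end{proof}

\section{Stack automata and polynomial time}

Fix an odd prime $p$. We will make each copy of $K$ act as a stack, modulo $p$.

Let $F$ be a finite field of characteristic $p$, and let $E=\FF_\ell$, where $\ell$ is a prime with $\ell\equiv 1\pmod p$. For $y\in F^k$, let $\Omega_F(y)$ be the number of pairs $(j,\pi)\in F^k\times NC(k)$ such that
$$\sum_{t\in b}j_t=\sum_{t\in b}j_ty_t=0$$
for all blocks $b$ of $\pi$. A block contributes a factor $|F|^{|b|-1}$ if $y$ is constant on it, and $|F|^{|b|-2}$ if not. Therefore
\begin{equation}\label{of}
\Omega_F(y)\equiv\sum_\pi\prod_{\{t<t'\}\in\pi}[y_t\neq y_{t'}]\pmod p,
\end{equation}
where the sum is over the noncrossing partitions into singletons and pairs, and the product is over the pairs.

For $y\in E^k$, let $\Omega_E(y)$ be the number of $s\in(E^\times)^k$, up to a common factor, such that $\sum s_t(y_t-y_{t+1})=0$. Let $n$ be the number of indices with $y_t=y_{t+1}$. Summing over the additive characters of $E$ gives, for $k\geq 2$,
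\begin{equation}\label{oe}
\Omega_E(y)=\frac{(\ell-1)^{k-1}+(\ell-1)^n(-1)^{k-n}}{\ell}\equiv(-1)^k\prod_t[y_t\neq y_{t+1}]\pmod p.
\end{equation}

For a sequence $y$ in $F^r\times E^m$, let $\Omega(y)$ be the product of the numbers $\Omega_F$ and $\Omega_E$ of its $r+m$ coordinates. It depends only on which terms agree in each coordinate. Theorem 4.3 gives sums over a whole group of labels, and the next result cuts them down to a prescribed set.

\begin{theo}
Let $I$ be a finite nonempty set, with a map $\iota:I\to F^r\times E^m$. There are finitely many Butson matrices $W_\nu$, rational numbers $a_\nu$ and positive integers $b_\nu$ such that for all $k$
$$\sum_{i\in I^k}\Omega(\iota(i_1),\ldots,\iota(i_k))=\sum_\nu a_\nu\,b_\nu^{-k}\,c_k(W_\nu).$$
\end{theo}

\begin{proof}
Let $C$ be the product of $F^r\times E^m$ with one copy of $\ZZ_{|I|}$ for each partition of $I$. Lift $\iota$ to an embedding $I\subset C$, such that the fibers of each new coordinate form the corresponding partition. Let $\rho$ run over the projections of $C$ onto nonempty sets of coordinates. For each $\rho$ choose an odd prime $n_\rho$ not dividing $|C|$.

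We use definition 4.1 with $B=F^r\times(E^\times)^m\times\prod_\rho\FF_{n_\rho}$, with $w_a=1$, and with
$$q_a(s,y)=\psi\bigl((s^a)^2y^a\bigr),\qquad q_0(s,y)=\prod_l\psi\bigl(s^l(y^l)^2\bigr)\prod_\rho\psi\bigl((s^\rho)^2[\rho(y)=0]\bigr).$$
Here $a$ and $l$ index the coordinates in $F$ and in $E$, and $\psi$ denotes a nontrivial additive character of the relevant field. This is a Butson matrix. The admissibility conditions split according to the factors of $B$.

For the $a$-th factor $F$, condition (A) says that $\sum_{t\in b}j_t^a(y_t^a+\gamma)=0$ for all $\gamma\in F$ and all blocks $b$ of $\pi_a$. This gives $\Omega_F(y^a)$ choices of $(j^a,\pi_a)$.

For the $l$-th factor $E^\times$, translation is multiplication by $u$. Put $Y=\sum s_t^l(y_t^l-y_{t+1}^l)$. The ratio in (C) depends on $\gamma$ through the factor $\psi(2\gamma^l(u-1)Y)$. So the condition is $Y=0$, and there are $\Omega_E(y^l)$ choices.

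For the factor $\FF_{n_\rho}$, condition (C) says that the sums $\sum_{\rho(y_t)=\omega}j_t^\rho$, with $\omega\in\rho(C)$, are all equal. Their total is zero and $n_\rho$ is prime to $|C|$, so they all vanish. With $S_y=\{y_1,\ldots,y_k\}$, we obtain
$$|C|\,c_k(W)=\sum_{y\in C^k}\Omega(y)\prod_\rho n_\rho^{k-|\rho(S_y)|}.$$

Call the family of numbers $|\rho(S)|$ the profile of a set $S\subset C$. After division by $\prod n_\rho^k$, the right-hand side is a polynomial of degree at most $|C|$ in each $1/n_\rho$. Let each $n_\rho$ take $|C|+1$ values, and interpolate. This expresses, in the required form, the sum of $\Omega(y)$ over the sequences for which $S_y$ has a given profile.

Suppose that $S$ has the same profile as a nonempty subset $I'\subset I$. Each coordinate induces a partition of $I'$ and a partition of $S$, and the profile records which of these partitions refine which others. All partitions of $I'$ occur, and $|S|=|I'|$. So we get an isomorphism between the partition lattices of $I'$ and $S$. Any such isomorphism comes from a bijection $I'\to S$ \cite{or}. This bijection preserves equality in each coordinate, so it preserves $\Omega$.

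The sum for the profile of $I'$ is therefore a fixed positive multiple of the sum of $\Omega(y)$ over the sequences with $S_y=I'$. Dividing by this multiple and summing over $I'$ gives the result.
\end{proof}

\begin{defi}
A stack automaton is a finite directed graph with a distinguished edge, in which multiple edges are allowed but cycles of length $1$ or $2$ are not. Each edge carries an instruction for each of $r$ stacks: idle, push $\eta$, or pop $\eta$, with $\eta$ in a finite alphabet.

The weight of a sequence of instructions is the number of noncrossing pairings of its non-idle terms in which each pair consists of a push and a pop of the same symbol, in either order. The weight of a path is the product of its $r$ weights. We let $N_k$ be the total weight of the closed paths of length $k$ which use the distinguished edge at the last step and nowhere else.
\end{defi}

\begin{theo}
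For each stack automaton there are finitely many Butson matrices $W_\nu$ such that, for $k\geq 2$ prime to $p$, the residue of $N_k$ modulo $p$ can be computed from the numbers $c_k(W_\nu)$ in time polynomial in $k$.
\end{theo}

\begin{proof}
We may assume that there is more than one edge. We encode first the instructions, then the directed graph.

Extend (\ref{of}) multilinearly to vectors $u\in\FF_p^F$. A singleton then has weight $\Sigma u$, the sum of the coordinates, and a pair has weight $\Sigma u\,\Sigma u'-u\cdot u'$. Represent the idle instruction by the indicator of $\{0\}$. Represent push $\eta$ and pop $\eta$ by the indicators of two $p$-element subsets of $F-\{0\}$ meeting in $p-1$ points. For $F$ large, the subsets used for different symbols can be taken disjoint. An idle singleton has weight 1, a pair made of push $\eta$ and pop $\eta$ has weight 1, and all other singletons and pairs have weight 0. So (\ref{of}) gives the weight of definition 6.1.

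Next, introduce basis vectors $e_q,f_q$ for each vertex $q$ of the automaton. Define a symmetric bilinear form by $\langle e_q,f_{q'}\rangle=[q=q']$ and $\langle e_q,e_{q'}\rangle=\langle f_q,f_{q'}\rangle=0$. Let $\Theta$ consist of the basis vectors, and of the sums $e_q+f_{q'}$ for the edges $q\to q'$. As there are no short cycles, the form takes values in $\{0,1\}$ on $\Theta$, and it vanishes on the diagonal.

Take $\ell\geq|\Theta|$. For each pair of distinct orthogonal elements of $\Theta$, choose a map $\Theta\to E$ which identifies these two elements and no others. Together these maps give an embedding $\Theta\subset E^m$. By (\ref{oe}), a sequence $(\omega_t)$ in $\Theta$ then has weight $(-1)^{mk}\prod\langle\omega_t,\omega_{t+1}\rangle$ modulo $p$.

Represent an edge $q\to q'$ by the formal combination of $e_q+f_{q'}$, $e_q$ and $f_{q'}$ with coefficients $1,-1,-1$. The corresponding combination of the tensors $\omega\otimes\omega$ is $e_q\otimes f_{q'}+f_{q'}\otimes e_q$. Hence a sequence of edges $q_t\to q_t'$ has weight
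$$(-1)^{mk}\Bigl(\prod_t[q_t'=q_{t+1}]+\prod_t[q_t=q_{t+1}']\Bigr).$$
This selects the closed paths and their reversals. Reversal and rotation do not change the weights of the stacks.

By taking tensor products, each edge becomes an $\FF_p$-linear combination of points of $F^r\times E^m$. Lift its coefficients to $\{0,\ldots,p-1\}$, and regard it as a multiset. Let $I$ be the disjoint union of these multisets, with that of the distinguished edge repeated $n$ times. The left-hand side in theorem 6.1 is a polynomial $\Phi_k(n)$ with integer coefficients. Its linear term comes from the sequences using the distinguished edge exactly once, so
$$\frac{\Phi_k(p)-\Phi_k(0)}{p}\equiv(-1)^{mk}\,2k\,N_k\pmod p.$$
We conclude by applying theorem 6.1 with $n=0$ and with $n=p$.
\end{proof}

The remaining difficulty is that definition 6.1 allows a pop to be paired with a later push. We exclude this with a marker symbol, following Kambites \cite{ka}.

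\begin{theo}
Let $a(n)$ be the number of accepting runs of a nondeterministic linear time multitape Turing machine on the unary input $n\geq 1$. There are a stack automaton and a multiple $D$ of $p$ such that $N_{2Dn+1}=a(n)$ for all $n$.
\end{theo}

\begin{proof}
Replace each tape by two work stacks, and let the input be on a further stack, which is only popped, with its bottom token marked. We can assume that accepting runs end with all stacks empty.

Introduce a new symbol $\#$. On each work stack, replace push $\eta$ by push $\#$ followed by push $\eta$. Replace pop $\eta$ by any number of pops of $\#$ followed by pop $\eta$. At the end of the run allow any number of pops of $\#$, treating the stacks in a fixed order. Call a run legal if each pop removes the top symbol and all stacks end up empty. The legal runs of the old and new machines are in bijection, and the new ones still have length $O(n)$.

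We claim that in any pairing of the instructions of a work stack, each push precedes its pop. If not, take an innermost pair in the wrong order, ignoring idle steps. If its symbol is not $\#$, its push is immediately preceded by a push of $\#$, whose partner lies to the left and inside the pair. If its symbol is $\#$, its pop is immediately followed by another pop, whose partner lies to the right and inside the pair. Either way we get a smaller pair in the wrong order. Thus legal runs have weight 1, and the others have weight 0.

Now add a clock stack, and divide time into rounds of $D$ steps. In each round of a first stage, the automaton pushes one token on the input stack and one on the clock stack. After any positive number of rounds it can pass to a second stage. There it runs the new machine, idles after acceptance, and pops one clock token in each round. At the end of a round, if it has accepted, it can take the distinguished edge back to the initial vertex. The position within the round is part of the state, so there are no short cycles.

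On the input and clock stacks all pushes precede all pops, so there too the weight is 1 or 0 according to legality. A path of nonzero weight with input $n$ therefore has length $2Dn+1$. For $D$ large, these paths correspond bijectively to the accepting runs on input $n$.
\end{proof}

\begin{proof}[Proof of theorem 3]
Assume that $c_k(W)$ is computable in time polynomial in $k$, for each Butson matrix $W$. Since $2Dn+1$ is prime to $p$, theorems 6.2 and 6.3 show that $a(n)$ modulo $p$ is computable in time polynomial in $n$, for each machine as in theorem 6.3.

Consider a binary language in ${\rm Mod}_p{\rm EXP}$, given by a machine running in time $O(2^{|x|^d})$. Let $n(x)$ be the integer whose binary expansion is $1x1$ followed by $|x|^d$ zeros. A linear time machine can convert a unary input $n$ to binary, reject unless $n=n(x)$ for some $x$, and then run the given machine on $x$. So membership of $x$ can be decided in time polynomial in $n(x)$, and the language is in ${\rm EXP}$.
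\end{proof}

\begin{rema}
The hypothesis in theorem 3.
\end{rema}

For a fixed Butson matrix, $c_k$ is the nullity of the matrix $1-T_W^*T_W$. This matrix has exponential size, and its entries lie in a fixed number field and are computable in polynomial time. By the parallel algorithm for the rank \cite{mu}, the number $c_k$ is computable in polynomial space. So the conclusion of theorem 3 implies ${\rm P}\neq{\rm PSPACE}$.

In the other direction, a machine can guess and check the prime factorization of $2^n-1$ in time polynomial in $n$, with exactly one successful run. Applying the above proof to each bit of the result, we see that a positive answer to problem 2 would factor $2^n-1$ in time polynomial in $n$.

\begin{rema}
Intermediate subfactors.
\end{rema}

All our graphs are imprimitive, and all our Hadamard subfactors have intermediate subfactors. The methods above say nothing about problem 1 for vertex-primitive graphs, or about problem 2 for subfactors without intermediate ones.

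\end{document}
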